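# Thick Submanifolds and Analog Source-Channel Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analog code from $K$ source samples to $n$ channel uses is a $K$-dimensional locus, which should have the largest possible volume for a given small-ball radius. We solve this packing problem for every $K$ in codimensions $d=n-K\in\{1,2,8,24\}$, for closed loci whose curvature is below a fixed positive multiple of the inverse radius. No such locus is denser than parallel sheets through the lattice $\mathbb Z$, $A_2$, $E_8$ or $\Lambda_{24}$. The curvature hypothesis cannot be removed in general: an explicit periodic surface beats flat sheets in codimensions 1 and 2. If loci may have boundary, the best density at curvature $\kappa$ has order $\max(1,\kappa\sqrt K)^d$ in every codimension. As an application we find the asymptotically longest gently curved codes on the spheres of $\mathbb R^4$, $\mathbb R^{10}$ and $\mathbb R^{26}$.

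## I. Introduction

A signal locus of large volume gives fine resolution under weak noise, while a wide gap between its sheets keeps the decoder on the correct sheet. Campello, Torezzan and Costa [1], building on [2], pursued this tradeoff by winding curves on layers of flat tori. Their upper bound covers only lattice windings of a single torus. They closed by proposing lattice constructions for $K$-dimensional loci. This leaves two questions: how large can a general locus be, and are flat lattice sheets the right model for it?

For flat loci of codimension 2, Bezdek and Kuperberg [3] and Kusner [4] proved that the parallel hexagonal arrangement is densest. Sphere packing, the case $K=0$, is solved in dimensions 8 and 24 [5]–[7]. Less is known once the locus bends. The longest ropes on $S^2$ are known for special radii [8], the hexagonal bound for arbitrary ropes in $\mathbb R^3$ is a conjecture [9], and recent work on curve codes uses only a volume bound [10]. We know of no published sharp density bound for bent loci with $K\ge2$, or in codimension 8 or 24.

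Theorem 1 gives such a bound, exactly, up to a fixed positive curvature. It does not follow from the flat case by approximation. Perfectly packed bundles can bend [11], so every error must be paid for by an actual defect of the packing. Moreover, for $K\ge2$, saddle-shaped sheets use less space than flat ones. Theorems 2 and 3 show that this second effect wins at large curvature.

Our main step is a form of the Cohn–Elkies argument [5] that is exact on bent bundles. Combining local rigidity with a count of defects is an idea from crystallization theory [12], and the frustration of twisted bundles is known in soft matter physics [13].

Sections II and III fix the model and the tools. Section IV treats gently curved loci and Section V strongly curved ones. Section VI returns to the mean squared error.

## II. Communication Framework

A *locus* is a $C^2$ submanifold $M\subset\mathbb R^n$ of dimension $K\geq1$ and codimension $d=n-K$. It is *closed* if it is a closed set without boundary; it need not be connected or bounded. Let $T_x$ and $H_x$ be its tangent and normal spaces at $x$, and let $|M|$ be its $K$-volume.

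The *curvature* of $M$ is the largest acceleration of a unit-speed geodesic. The *small-ball radius* is at least $\delta$ if, for all $x\in M$ and $y\in H_x$ with $|y|<\delta$, the unique nearest point of $M$ to $x+y$ is $x$. The *density* is
$$\limsup_{\rho\to\infty}\frac{|M\cap B_\rho|}{\operatorname{vol}B_\rho},$$
where $B_\rho$ is the ball of radius $\rho$ about the origin.

Suppose that a uniform scalar source is mapped at constant speed to a curve of length $L$ on the unit sphere and scaled by $\sqrt P$. Its low noise error is then $\sigma^2/(PL^2)$, and the small-ball radius controls large errors [1]. We optimize this criterion. The unconditional mean squared error is a different one, which also rewards unequal protection of the source digits [14].

## III. Background

### A. Lattices

For $d=1,2,8,24$, let $\Lambda$ be $\mathbb Z$, $A_2$, $E_8$ or the Leech lattice, scaled to minimum distance 2. Its Voronoi cell $W$ has volume
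$$V_\Lambda=2,\quad \sqrt{12},\quad 16,\quad 1,$$
respectively. The set $\Lambda_1$ of minimal vectors generates $\Lambda$, and the covering radius is less than 2 [15].

For $v,w\in\Lambda_1$, write $v\sim w$ if $|v-w|=2$. Every $v$ has the same number $\nu$ of such neighbors. They span $\mathbb R^d$ if $d>1$. Pairing $w$ with $v-w$ shows that their sum is $\nu v/2$.

**Proposition 1.** *For any vectors $u_v\in\mathbb R^d$, $v\in\Lambda_1$, there is a skew-symmetric $\Omega$ such that*
$$\max_v|u_v-\Omega v|\le C\Big(\max_v|v\cdot u_v|+\max_{v\sim w}|(v-w)\cdot(u_v-u_w)|\Big).$$

*Proof.* By linear algebra we may assume that the right side vanishes. The case $d=1$ is trivial. For the root systems $A_2$, $E_8$ and $D_m$ with $m\ge4$, the statement is proved in [16, Sec. 3].

In standard coordinates for the Leech lattice, the vectors of shape $(\pm4^2,0^{22})$ form a copy of $D_{24}$. The automorphism group is transitive on pairs of minimal vectors with a given inner product [15]. So every pair with even inner product lies in a copy of $D_{24}$ and satisfies $u_v\cdot w+u_w\cdot v=0$.

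Subtract $\Omega v$ so that $u$ vanishes on the standard copy. Then $u_y$ is orthogonal to $y$ and to all vectors of that copy having even inner product with $y$. For $y$ of shape $(\pm2^8,0^{16})$, these vectors span $\mathbb R^{24}$. For shape $(\mp3,\pm1^{23})$, they span the hyperplane orthogonal to the sign vector congruent to $y$ modulo 4, and this hyperplane does not contain $y$. Hence $u_y=0$. ∎

### B. Auxiliary functions

**Proposition 2.** *For $d=8,24$ there is a real radial Schwartz function $g$ on $\mathbb R^d$ with the following properties.*

1. *$\sum_{\lambda\in\Lambda}g(y-\lambda)=1$ for all $y$.*
2. *The function $f=g*g$ satisfies $f(0)>0$, $f'(2)<0$ and $f\le0$ on $[2,\infty)$. Its zeros there are exactly the lengths of the nonzero vectors of $\Lambda$.*
3. *There is a radial Schwartz function $G$ on $\mathbb R^n$ whose integral over any $K$-flat at distance $r$ from the origin is $g(r)$.*

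*Proof.* The papers [6], [7] construct a radial Schwartz function $f$ with the sign and zero properties in 2. Its Fourier transform is real-analytic and nonnegative, and vanishes on the nonzero dual lattice vectors. For large $r$,
$$\hat f(r)=\sin^2(ar^2)\,\mathcal L(r^2),\qquad \mathcal L(u)=\int_0^\infty B(t)e^{-2aut}dt,$$
with $a>0$ and $B\ge0$. Normalize $\hat f(0)=V_\Lambda^2$, and let $\hat g$ be the real-analytic square root of $\hat f$ with $\hat g(0)=V_\Lambda$. It is even.

The function $\mathcal L$ is monotone and $\hat f$ is Schwartz, so $\mathcal L$ decays rapidly. Hölder's inequality gives $|\mathcal L^{(j)}|\le C_{j,\zeta}\mathcal L^{1-\zeta}$ for large arguments and every $0<\zeta<1$. Thus all derivatives of $\sqrt{\mathcal L}$ decay rapidly, and $g$ is Schwartz. Poisson summation gives 1. For 3, take $\hat G(\xi)=\hat g(|\xi|)$. ∎

### C. Sheets

Let $M$ be closed, with small-ball radius at least 1 and curvature at most $\kappa$. Fix a scale $R$, and let $\kappa$ be small in terms of $R$.

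Within distance $O(R)$ of any point, $M$ consists of *sheets*, which are graphs with second derivatives $O(\kappa)$. On each sheet, the squared distance to a point $y$ is strictly convex. Its unique critical point is called a *foot* of $y$. Distinct sheets are at least 2 apart, since otherwise some point would have two feet at distance less than 1. From the small-ball radius we use only this separation.

Let $A_y$ be the shape operator in the normal direction $y$. Then $J_x(y)=\det(I-A_y)$ is a polynomial in $y$ of degree at most $K$, equal to $1+O(\kappa|y|)$. As in Weyl's tube formula [17], for $\phi$ supported at distances $O(R)$,
$$\int\sum_{x\text{ foot of }z}\phi(x,z-x)\,dz=\int_M\int_{H_x}\phi(x,y)J_x(y)\,dy\,dx.\tag{1}$$

A sheet nearly parallel to $T_x$ meets $x+H_x$ at a single point $x+p$. We call $p$ its *crossing*. Its tangent space there is the graph of a linear map $t:T_x\to H_x$, its *tilt*. For $y\in H_x$, the foot of $x+y$ on this sheet is within $O(|t||y-p|)$ of $x+p$, and
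$$\operatorname{dist}(x+y,\text{sheet})^2=|y-p|^2-\big(1+O(\kappa|y-p|+|t|^2)\big)\,|t^{\mathsf T}(y-p)|^2.\tag{2}$$
The map $x\mapsto x+p$ inverts the nearest-point projection, so its Jacobian is
$$(1+O(|t|^2))\,J_x(p).\tag{3}$$

## IV. Gently Curved Loci

The locus $\Lambda\times\mathbb R^K$ has small-ball radius 1 and density $1/V_\Lambda$.

**Theorem 1.** *Let $K\ge1$ and $d\in\{1,2,8,24\}$. There are constants $\kappa_0>0$ and $C$ such that every closed locus $M\subset\mathbb R^{K+d}$ with small-ball radius at least 1 and curvature at most $\kappa_0$ satisfies*
$$|M\cap B_\rho|\le\frac{\operatorname{vol}B_\rho}{V_\Lambda}+C\rho^{\,n-1}\qquad(\rho\ge1).$$

*Proof.* See Appendix A. For large $\rho$, the argument uses only $M\cap B_{2\rho}$. ∎

The proof measures the total defect $S$ of the packing and bounds the wasted volume below by a multiple of $S$, up to two errors. One comes from neighboring sheets that twist around each other. The other comes from the factor $J_x$ in (1). Neither is small compared with the defect at a single point. Both become small after summation, because what one sheet gains, its neighbors lose.

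## V. Strongly Curved Loci

Let $\varphi(u)=(1-u^2)/2$ on $[-1,1]$, extended by $\varphi(u+2)=-\varphi(u)$. On $\mathbb R^k$ put $F(x)=\sum_i\varphi(x_i)$.

Since $\nabla F$ is 1-Lipschitz,
$$|F(x+h)-F(x)-\nabla F(x)\cdot h|\le|h|^2/2.$$
So the two open balls of radius $|\nabla F(x)|$ tangent at $x$ to a level set miss that level set. Therefore the part of a level set where $|\nabla F|\ge r$ has small-ball radius at least $r$ and curvature at most $1/r$.

**Theorem 2.** *For $d\in\{1,2\}$ and every $K\ge2$, there is a smooth closed periodic locus with small-ball radius at least 1 and density greater than $1/V_\Lambda$.*

*Proof.* Take $k=3$ and the level $F=0$, a piecewise quadratic version of the Schwarz P surface. A period cell has volume 64 and consists of eight cubes of side 2. In six of them the surface is congruent to
$$u_2^2+u_3^2=1+u_1^2,\qquad |u_i|\le1,$$
and it meets the other two only at corners. On this hyperboloid $|\nabla F|^2=1+2u_1^2\ge1$.

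The circle at height $u_1=u$ spends the angle $2\pi-8\arctan|u|$ inside the cube. Using $\sqrt{1+2u^2}\ge1+u^2-u^4/2$, we find the density
$$\frac3{16}\int_0^1\sqrt{1+2u^2}\,(2\pi-8\arctan u)\,du\ \ge\ \frac{23+34\ln2}{80}>0.582 .$$
Mollifying $\varphi$ and dilating slightly gives a smooth example of density above $0.58>1/2$. Its product with $2\mathbb Z$ has codimension 2 and density above $0.29>1/\sqrt{12}$. For larger $K$, multiply by $\mathbb R^{K-2}$. ∎

Let $D(K,d,\kappa)$ be the supremum of the densities of all loci, not necessarily closed, with small-ball radius at least 1 and curvature at most $\kappa\le1$.

**Theorem 3.** *For every $d\geq1$ there are $c_d,C_d>0$ such that, for all $K$ and $\kappa$,*
$$c_d\max(1,\kappa\sqrt K)^d\le D(K,d,\kappa)\le C_d\max(1,\kappa\sqrt K)^d .$$
*Moreover, as $K\to\infty$,*
$$\sqrt{5/6}-o(1)\le\frac{D(K,1,1)}{\sqrt{K/2\pi}}\le1+o(1).$$

*Proof.* The open unit normal balls are disjoint, and
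$$\tfrac12\big(J_x(y)+J_x(-y)\big)\ge\det(I-A_y^2)^{1/2}\ge(1-\kappa^2|y|^2)^{K/2}.$$
Hence $1/D\ge\int_{|y|<1}(1-\kappa^2|y|^2)^{K/2}dy$, which gives both upper bounds.

For the lower bounds, let $x$ be uniform in a period cell of $F$. Then $\mathbb E\varphi=0$, $\mathbb E\varphi^2=2/15$ and $\mathbb E\varphi'^2=1/3$. Fix a small $\zeta>0$ and put $r=(1-\zeta)\sqrt{k/3}$.

By the law of large numbers, $|\nabla F|>r$ with probability tending to 1. Apply the coarea formula and the central limit theorem to $\{|F|<\zeta\sqrt k\}$. For large $k$, they give a level whose part with $|\nabla F|>r$ has density at least
$$(1-\zeta)\,r\,(4\pi k/15)^{-1/2}.$$
Delete the seams between quadratic pieces, which have measure zero, and scale by $1/r$. As $\zeta\to0$, this gives $(\sqrt{5/6}-o(1))\sqrt{k/2\pi}$.

Dilation by $1/\kappa$ multiplies the density by $\kappa$. A product of $d$ such hypersurfaces, with $k=\lfloor K/d\rfloor+1$, and a flat factor has density at least $c_d(\kappa\sqrt K)^d$ for large $K$. Parallel flats cover the remaining cases. ∎

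## VI. Mean Squared Error Analysis

**Theorem 4.** *Let $d\in\{1,2,8,24\}$ and $n=K+d$. Consider closed $K$-dimensional loci on the unit sphere $S^n$ with small-ball radius at least $\delta$ and curvature at most $\kappa_0/(2\delta)$. As $\delta\to0$, the supremum of their volumes is*
$$(1+o(1))\,\frac{\operatorname{vol}S^n}{V_\Lambda\,\delta^d}.$$

*Proof.* Project a cap of radius $3\rho\delta$ to its tangent space and dilate by $(1+o(1))/\delta$. In $B_{2\rho}$, the image has curvature at most $\kappa_0$ and sheets at least 2 apart. Apply Theorem 1 and average over all caps. Letting $\delta\to0$ and then $\rho\to\infty$ gives the upper bound.

For the lower bound, take a ball $U$ compactly contained in $(0,\infty)\times\mathbb R^{d-1}$. The spheres $(aS^K)\times\{z\}$, with $(a,z)\in U$, sweep out a solid in $\mathbb R^n$. Those with $(a,z)\in\delta\Lambda$ are $2\delta$ apart, and their total volume is asymptotic to the volume of the solid divided by $V_\Lambda\delta^d$.

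By Vitali's covering theorem, finitely many disjoint small copies of the solid, placed by nearly isometric charts, cover as much of $S^n$ as we wish. Fill each copy with such spheres, enlarging the spacing to absorb the distortion. The curvature stays bounded as $\delta\to0$. ∎

For $K=1$, this determines the least low noise error $\sigma^2/(PL^2)$ in the admissible class on three of the spheres used in [1]. A curve of [1] on the torus with radii $c_i$ has curvature at most $1/\min c_i$. It is therefore admissible whenever $\min c_i\ge2\delta/\kappa_0$.

On $S^{2N-1}$, the scheme of [1] uses one packing of dimension $N-1$ to space the layers and another to space the laps. The table compares the optimum with the use of the best known packing ($\mathbb Z$, $D_4$ or $K_{12}$) in both roles.

| Sphere | Optimal $L\delta^{d}$ | Optimal density | Layered density | Gain in mse |
|---|---|---|---|---|
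| $S^3$ | $\pi^2/\sqrt3$ | $1/\sqrt{12}$ | $1/4$ | 1.2 dB |
| $S^9$ | $\pi^5/192$ | $1/16$ | $1/64$ | 12.0 dB |
| $S^{25}$ | $2\pi^{13}/12!$ | $1$ | $1/729$ | 57.3 dB |

## VII. Conclusion

In codimensions 1, 2, 8 and 24, lattice sheets are exactly optimal up to a positive curvature. Strongly curved loci of high dimension can be denser by a factor of order $K^{d/2}$.

Our constant $\kappa_0$ comes from compactness and is not explicit. We do not settle the case of curves of unrestricted curvature. The loci of Theorem 3 are not closed, and we do not know whether closed loci can achieve the same growth.

## Appendix A

We choose a small $\varepsilon$, then a large $R$, then a small $\kappa$. Constants $C,c$ do not depend on $R$ or $\kappa$, while $O_R$ may depend on $R$. The symbol $R^{-\infty}$ denotes a quantity that is $O(R^{-j})$ for every $j$.

All integrals and counts are restricted to $B_\rho$. Each exchange of integrals involves points at bounded distance, so it creates an error $O(\rho^{n-1})$. We omit these errors, and must then show that $\operatorname{vol}B_\rho\ge V_\Lambda|M|$.

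### A. Local structure

Call $x\in M$ *regular* if there is an isometry $O:\mathbb R^d\to H_x$ with this property: for every $\lambda\in\Lambda$ with $|\lambda|\le7$, some sheet has crossing within $\varepsilon$ of $O\lambda$ and tilt at most $\varepsilon$. Since the covering radius is less than 2, no other sheet comes within distance 5 of $x$.

At a regular point, denote these crossings and tilts by $p_\lambda,t_\lambda$. For $w\in\Lambda_1$, and for $v\sim w$ or $v=0$, put
$$a_{vw}=\operatorname{dist}(x+p_v,\text{sheet }w)-2\ \ge0.$$
Define
$$s(x)=\sum_{w\in\Lambda_1}a_{0w},\qquad \tau(x)=\max_{v\in\Lambda_1}|t_v|,$$
and set $s=0$ at irregular points. Let $Z$ be a maximal 1-separated set of irregular points. The *total defect* is
$$S=\int_Ms+\#Z.$$

Let $Y_\eta$ be the set of points that are irregular or have $s>\eta$. Each $a_{0w}$ is 1-Lipschitz along the sheet. So for $\eta\le1\le r$,
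$$|\{x\in M:\operatorname{dist}(x,Y_\eta)\le r\}|\le Cr^n\eta^{-K-1}S.\tag{4}$$

**Lemma 1.** *At a regular point, $O$ can be chosen so that $|p_v-Ov|+\tau^2\le Cs$ for $v\in\Lambda_1$. Identify $H_x$ with $\mathbb R^d$ by $O$, and put $e=(\sqrt s+\kappa)^{1/2}$. There are skew-symmetric $\Omega_1,\dots,\Omega_K$ such that the $i$th column of $t_v$ is $\Omega_iv+O(e\sqrt s)$, and*
$$4\sum_{v\sim w}a_{vw}+\sum_{v\sim w}\sum_i(\Omega_iw\cdot v)^2=4\nu s+O(es),\tag{5}$$
*where the sums are over ordered pairs. In particular,*
$$c\tau^2\le\nu s-\sum_{v\sim w}a_{vw}+Ces.\tag{6}$$

*Proof.* Choose $O$ to minimize $\sum|p_v-Ov|^2$, and put $u_v=p_v-v$. Let $A$ be the largest $a_{vw}$. Let $\gamma\le C(\varepsilon+\kappa)$ be any common bound for $|u_v|$, $A$, $\tau$ and $\kappa$.

On sheet $v$, the function $\operatorname{dist}(\cdot,\text{sheet }w)-2$ is nonnegative. Its second derivatives are $O(\gamma)$ within unit distance of the crossing. By Taylor's formula (Glaeser's inequality), its gradient at the crossing is $O(\sqrt{\gamma A})$. This gradient equals
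$$\tfrac12(t_v-t_w)^{\mathsf T}(v-w)+O(\gamma\tau).$$
Proposition 1, applied to each column, shows that the columns of $t_v$ are $\Omega_iv+O(\sqrt{\gamma A}+\gamma\tau)$. Substitution in (2) gives
$$|p_v-p_w|^2-4=4a_{vw}+\sum_i(\Omega_iw\cdot v)^2+O\big(\sqrt\gamma\,(A+\tau^2)\big).$$

By minimality, $u$ is orthogonal to the infinitesimal rotations. Proposition 1 therefore gives $|u|\le C(A+\tau^2+|u|^2)$, and hence $|u|\le C(A+\tau^2)$.

Since $\sum_{w\sim v}w=\nu v/2$, the terms linear in $u$ cancel in
$$\sum_{v\sim w}(|p_v-p_w|^2-4)-\nu\sum_v(|p_v|^2-4),$$
so this expression is $O(|u|^2)$. This proves (5) with error $O(\sqrt\gamma(A+\tau^2))$.

The second sum in (5) is at least $c\sum|\Omega_i|^2$, because the neighbors of each $v$ span. (For $d=1$, all $\Omega_i$ vanish.) Thus $A+\tau^2\le Cs+C\sqrt\gamma(A+\tau^2)$, and the last term can be absorbed. We may now take $\gamma=C(\sqrt s+\kappa)$, which gives all the assertions. ∎

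Call $x$ *good* if its distance from $Y_{R^{-10}}$ exceeds $10R$. By (4), the other points have measure at most $R^CS$.

**Lemma 2.** *At a good point $x$ there are an isometry $O_x:\mathbb R^d\to H_x$ and sheets indexed by $\lambda\in\Lambda$, $|\lambda|\le4R$, such that*
$$|p_\lambda-O_x\lambda|\le CR^4\bar s,\qquad|t_\lambda|\le CR\bar\tau\le CR\sqrt{\bar s}.$$
*Here $\bar s,\bar\tau$ are the maxima of $s,\tau$ over the points $x+p_\lambda$. No other sheet meets $B(x,3R)$. Moreover, $\int_{\rm good}\bar s\le CR^n\int s$.*

*Proof.* Join $0$ to $\lambda$ by $O(R)$ minimal vectors within the ball of radius $4R$. Apply Lemma 1 successively at the crossings along this path. Each step adds $O(\bar\tau)$ to the tilt, so all tilts are $O(R\bar\tau)$.

Passing from the normal space at a crossing to $H_x$ changes normal coordinates only by the square of the tilt. Hence, within $H_x$, the neighbors of each crossing form an isometric copy of $\Lambda_1$, up to $O(R^2\bar s)$.

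By regularity, consecutive copies agree up to $O(\varepsilon)$, after relabeling by an automorphism. They describe the same bond and the same common neighbors, which span. So they agree up to $O(R^2\bar s)$. Summing first the errors in the frames and then those in the positions gives $O(R^4\bar s)$. All these errors are small, since $\bar s\le R^{-10}$.

The covering radius excludes other sheets. The last assertion follows from (3), since each point has $O(R^n)$ feet within distance $5R$. ∎

### B. Twist

Let $\angle(x,x')$ be the norm of the difference of the projections onto $T_x$ and $T_{x'}$. Let $\theta(x)$ be its maximum over the feet $x'$ of $x$ within distance $3R$. Put
$$\beta=\kappa^{1/3},\qquad E=\int_M\min(\theta^2,\beta^2).$$

**Lemma 3.** *For fixed $R$ and any $\zeta>0$, we have $E\le\zeta S$ once $\kappa$ is small enough.*

*Proof.* Take $r\ge R^{10}$, and put $Y=Y_{1/r}$ and
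$$m(x)=\min\big(1,(\operatorname{dist}(x,Y)-10)_+/r\big).$$
Multiply (6) by $m$ and integrate.

In $\int m\sum a_{vw}$, change variables from $x$ to $z=x+p_v$. By (3), the Jacobian is $1+O(\kappa+1/r)$. Also $m(x)=m(z)+O(1/r)$. Each gap in $s(z)$ is then counted $\nu$ times, once for each common neighbor of the two sheets. Therefore
$$\int m\sum a_{vw}=\nu\int ms+O(\kappa+1/r)\int s.$$
The main terms in (6) cancel, leaving
$$\int m\tau^2\le C(r^{-1/4}+\kappa^{1/2})S.$$

At distance more than $r+11R$ from $Y$, Lemma 2 gives $\theta\le CR\bar\tau$, and $m=1$ at all the crossings involved. By (3), these points contribute $O_R(\int m\tau^2)$ to $E$. By (4), the remaining points contribute at most $C\beta^2r^{n+K+1}S$. Choose $r$ large and then $\kappa$ small. ∎

We will separate pairs of sheets with the symmetric cutoff
$$\omega(x,x')=\min\big(1,(\angle(x,x')/\beta-1)_+\big).$$
Moving the two points a distance $O(R)$ along their sheets changes $\omega$ by $O_R(\kappa/\beta)=O_R(\beta^2)$.

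Suppose that a sheet has crossing $|p|\le2R+1$, and that $\omega<1$ at some point of it within distance $3R$ of $x$. Its tilt then satisfies
$$|t|^2\le C\min(\theta(x)^2,\beta^2).\tag{7}$$
Moving a distance $O_R(|t|)$ from this crossing changes $\omega$ by $O_R(|t|^2)$, since $\omega$ vanishes there unless $|t|\ge\beta/2$.

### C. Curvature

**Lemma 4.** *Let $\psi$ be integrable, compactly supported and invariant under $\operatorname{Aut}\Lambda$. Then*
$$\int_{\rm good}\int\psi(y)\big(J_x(O_xy)-1\big)\,dy\,dx=O_{R,\psi}(\beta S+E).$$

*Proof.* A polynomial $P$ of degree at most $K$ is determined by its values on $\Lambda\cap\overline B_{2K}$. So there are coefficients $b_\lambda$, $0<|\lambda|\le2K$, with
$$\int\psi(y)(P(y)-P(0))\,dy=\sum_\lambda b_\lambda(P(\lambda)-P(0)).$$
By averaging, we may take them invariant under $\operatorname{Aut}\Lambda$. It suffices to bound $\int_{\rm good}\sum b_\lambda(J_x(O_x\lambda)-1)$.

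Let $m(x)$ now be the distance from $x$ to the non-good points, truncated at 1. For $x'$ on sheet $\lambda$, near its crossing, put
$$h(x,x')=b_\lambda\,m(x)m(x')\,(1-\omega(x,x')).$$
The labelings at two nearby good points differ by a translation and an automorphism. Since $b_{-\lambda}=b_\lambda$, the function $h$ is symmetric.

Let $x_\lambda$ be the foot of $x$ on sheet $\lambda$. The change of variables (3), together with (7), gives
$$\int\sum_\lambda h(x,x+p_\lambda)J_x(p_\lambda)=\int\sum_\lambda h(x,x_\lambda)+O_{R,\psi}(E).$$

Replace $x_\lambda$ by $x+p_\lambda$ on the right. These points are $O(|t_\lambda|)$ apart, and $|t_\lambda|\le3\beta$ in every nonzero term. The change in $\omega$ costs $O_{R,\psi}(E)$. The change in $m$ is $O(\beta)$ and occurs only near non-good points, so by (4) it costs $O_{R,\psi}(\beta S)$. Hence
$$\int\sum_\lambda h(x,x+p_\lambda)\big(J_x(p_\lambda)-1\big)=O_{R,\psi}(\beta S+E).$$

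The integrand now carries the factor $J_x-1=O(\kappa)$. Removing the factors $m$, and replacing $p_\lambda$ by $O_x\lambda$, costs $O_{R,\psi}(\kappa S)$ by (4) and Lemma 2. Removing $\omega$ costs $O_{R,\psi}(\kappa)$ at points with $\theta\ge\beta/2$, hence $O_{R,\psi}(E)$ in total. ∎

Below, $\mathcal V(x)$ is the set of $y\in H_x$ for which $x$ is a nearest point of $M$ to $x+y$. At good points, (2) and Lemma 2 show that $\mathcal V(x)$ and $O_xW$ differ by a set of measure $O(R^C\bar s)$.

### D. Proof of Theorem 1 for $d=8,24$

Fix a smooth cutoff $0\le\chi\le1$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $G_R=G\,\chi(2|\cdot|/R)$. Let $g_R$ be its integral over $K$-flats, and let $f_R=g_R*g_R$. Then $f_R$ is the integral of $G_R*G_R$ over $K$-flats. The differences $g_R-g$ and $f_R-f$ are $R^{-\infty}$ in $C^1$.

Define
$$\Phi(z)=\sum_{x\text{ foot of }z}g_R(|z-x|),\qquad \Phi_\Lambda(y)=\sum_\lambda g_R(y-\lambda),\qquad q=\int_W(1-\Phi_\Lambda)^2 .$$
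By Proposition 2, $1-\Phi_\Lambda$ and $q$ are $R^{-\infty}$. We will integrate the identity
$$1=(1-\Phi)^2+2\Phi-\Phi^2.$$

*Step 1: pairs of sheets.* Split the off-diagonal terms of $\int\Phi^2$ using the weights $\omega$ and $1-\omega$.

For the first part, replacing a sheet by a tangent plane shows that its integral of $G_R(z-\cdot)$ is $g_R(|z-x|)+O_R(\kappa)$, where $x$ is the foot of $z$. Since $\omega$ varies by only $O_R(\beta^2)$ along sheets, this part is approximated by
$$\iint_{M\times M}\omega(x,x')\,(G_R*G_R)(x-x')\,dx'dx.$$
The same replacement approximates this in turn by
$$\int_M\sum_{x'\text{ foot of }x}\omega(x,x')f_R(|x-x'|)\,dx .$$
In both steps the error is $O_R(\beta^2)$ per unit volume. It occurs only near pairs of points at distance at most $2R$ with angle at least $\beta$. Around either point of such a pair, $\theta\ge\beta/2$ on a unit ball of its sheet. So the total error is $O_R(E)$.

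For the second part, use (1), (2) and (7). Up to $O_R(E)$, it equals
$$\int_M\sum_{p\neq0}(1-\omega)\int_{H_x}g_R(y)g_R(y-p)J_x(y)\,dy\,dx,$$
where $p$ runs over the crossings. With $J_x$ replaced by 1, the inner integral is $f_R(|p|)$. By (2) and (7), we can then replace each crossing by the foot of $x$ on the same sheet, again at cost $O_R(E)$.

On the lattice, the same identity integrated over $W$ gives
$$V_\Lambda=q+2\int g_R-f_R(0)-\sum_{\lambda\ne0}f_R(|\lambda|).$$
Subtracting $|M|$ times this equation, we obtain
$$\operatorname{vol}B_\rho-V_\Lambda|M|=\int(1-\Phi)^2-q|M|+\int_M\Delta+\mathcal J+O_R(E),\tag{8}$$
where
$$\Delta(x)=\sum_{\lambda\ne0}f_R(|\lambda|)-\sum_{x'\ne x\text{ foot of }x}f_R(|x-x'|)$$
and
$$\mathcal J=\int_M\int_{H_x}g_R(y)\Big(2-g_R(y)-\sum_{p\ne0}(1-\omega)g_R(y-p)\Big)\big(J_x(y)-1\big)\,dy\,dx .$$

*Step 2: comparison with the lattice.* Let $r_0\ge3$ be a constant, to be fixed in Step 3, and assume $R\ge r_0$. Put
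$$\Pi(x)=-\sum f(|x-x'|)\ \ge0,$$
the sum being over the feet $x'\ne x$ of $x$ within distance $r_0$. Since $f'(2)<0$, we have $\Pi\ge cs$.

Write $f_R=f\chi(\cdot/R)+h_R$. The first term is nonpositive on $[2,\infty)$ and vanishes at the lattice distances. The second is $R^{-\infty}$ in $C^1$. Thus $\Delta\ge\Pi-R^{-\infty}$ everywhere. At good points, Lemma 2 improves this to $\Delta\ge\Pi-R^{-\infty}\bar s$. Hence
$$\int\Delta\ge\int\Pi-R^{-\infty}S.$$

At a good point, $|\Phi(x+O_xy)-\Phi_\Lambda(y)|\le R^C\bar s$ for $|y|\le2$. Use the inequality
$$(1-\Phi)^2\ge(1-\Phi_\Lambda)^2-2|1-\Phi_\Lambda||\Phi-\Phi_\Lambda|.$$
It gives
$$\int_{\mathcal V(x)}(1-\Phi)^2J_x\ge q-R^{-\infty}\bar s+\int_W(1-\Phi_\Lambda)^2\big(J_x(O_xy)-1\big)dy-O_R(\kappa\bar s).$$
The non-good points contribute only $R^{-\infty}S$ to $q|M|$.

In $\mathcal J$, discard the non-good points, remove $\omega$, and replace the crossings by $O_x\lambda$. This costs $O_R(\kappa S+E)$. The remaining terms containing $J_x-1$ are those of Lemma 4 with
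$$\psi=g_R(2-\Phi_\Lambda)+(1-\Phi_\Lambda)^2\mathbf 1_W.$$

The cells $x+\mathcal V(x)$ of good points are disjoint up to a null set, and they miss $U=\bigcup_{z\in Z}B(z,r_0)$. So (8) yields
$$\operatorname{vol}B_\rho-V_\Lambda|M|\ge\int_U(1-\Phi)^2+\int_M\Pi-R^{-\infty}S-O_R(\beta S+E).\tag{9}$$

*Step 3: irregular points.* We claim that there are $r_0$ and $c>0$ such that, for large $R$ and small $\kappa$, every irregular point $z$ satisfies
$$\int_{B(z,r_0)}(1-\Phi)^2+\int_{M\cap B(z,r_0)}\Pi\ \ge c.\tag{10}$$

Otherwise, take counterexamples centered at $z=0$, with $r_0,R\to\infty$ and $c,\kappa\to0$. Along a subsequence, the sheets converge locally in $C^1$ to flats at mutual distance at least 2. The functions $g_R$ decay rapidly, uniformly in $R$. So Fatou's lemma and continuity give
$$\sum_{\mathcal F}g(\operatorname{dist}(y,\mathcal F))=1\quad\text{for all }y,$$
and
$$f(\operatorname{dist}(x,\mathcal F'))=0\quad\text{for }x\in \mathcal F\ne \mathcal F'.$$

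The zeros of $f$ in $[2,\infty)$ are discrete, so the second condition makes all the flats parallel. They form $X\times\mathbb R^K$, with $0\in X$. The first condition shows that $X$ has the same density as $\Lambda$.

Rescale so that $\Lambda$ is unimodular. All squared distances in $X$ are then even integers, so $X$ generates an even lattice $\Lambda'$, as in [5, Sec. 8]. Since $X$ has density 1, the lattice $\Lambda'$ is unimodular and $\Lambda'\setminus X$ has density 0. Every vector of $\Lambda'$ is therefore a difference of points of $X$, so $\Lambda'$ has no nonzero vector shorter than those of $\Lambda$. By the uniqueness of $E_8$ and of the Leech lattice [15], $\Lambda'$ is congruent to $\Lambda$.

It follows that $\sum_{p\in\Lambda'\setminus X}g(y-p)=0$ for all $y$. Convolving with $g$ and evaluating at a point of $\Lambda'\setminus X$ would give $f(0)=0$. Hence $X=\Lambda'$. But then $z$ is eventually regular, a contradiction. This proves (10).

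The balls $B(z,r_0)$ have bounded overlap, and $\Pi\ge cs$. So the first two terms on the right of (9) sum to at least $cS$, with $c$ independent of $R$. Choose $R$ large, and then $\kappa$ small using Lemma 3. The right side of (9) is then nonnegative. ∎

### E. Proof of Theorem 1 for $d=1,2$

Let $\mathbb D$ be the ball of radius $2/\sqrt3$ in $H_x$, and let $\alpha(x)$ be the volume of $\mathcal V(x)\cap\mathbb D$. Fix a large $R$. Formula (1) and Lemma 4 with $\psi=\mathbf 1_W$ give
$$\operatorname{vol}B_\rho\ge\int_M\alpha-O_R(\beta S+E).$$
By Lemma 3, it suffices to prove that $\int(\alpha-V_\Lambda)\ge cS$.

*Step 1: flat loci.* Here $\alpha\ge V_\Lambda$, with equality only if the flat through $x$ has parallel neighbors in the pattern $\Lambda_1$. This is clear for $d=1$. For $d=2$ we repeat the argument of [3], [4], in order to record the equality case.

Let another flat be at distance $a\ge2$ from the one through $x$. Their common perpendicular is normal to both. So the squared distance from $x+y$ to the other flat has the form
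$$(y_1-a)^2+(y_2\cos\phi-h)^2.$$
The region where $|y|$ is at most this distance is convex and contains the unit disc. Its boundary is a parabola, or a line exactly when the flats are parallel.

Different flats cut disjoint parts from the interior of $\mathbb D$, because three points at mutual distance at least 2 do not fit in an open ball of radius $2/\sqrt3$. A point that is cut off satisfies $y_1>2-|y|$. So each boundary arc subtends an angle $2\xi$ with $\xi\le\xi_0=\arccos(\sqrt3-1)$.

If $\xi\le\pi/6$, the sector under the arc contains a triangle of area
$$\tfrac23\sin2\xi\ge2\sqrt3\,\xi/\pi.$$
Equality for the sector requires $\xi=\pi/6$ and a straight arc.

If $\xi>\pi/6$, the parabolic segment over the chord has height at least $1-\frac2{\sqrt3}\cos\xi$. By Archimedes' formula, the sector has area at least
$$\frac8{3\sqrt3}\sin\xi-\frac29\sin2\xi.$$
This function is concave on $[\pi/6,\xi_0]$ and equals $2\sqrt3\,\xi/\pi$ at $\pi/6$. At $\xi_0$ it exceeds $0.827$, whereas $2\sqrt3\,\xi_0/\pi<0.827$. So the inequality is strict in this range.

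Uncut sectors have area $2/3>\sqrt3/\pi$ per radian. Summing over all sectors proves the claim.

*Step 2: irregular points.* By compactness and Step 1, $\alpha\ge V_\Lambda-o(1)$ uniformly as $\kappa\to0$. Also, there are $r_0$ and $c>0$ such that
$$\int_{M\cap B(z,r_0)}(\alpha-V_\Lambda)_+\ge c$$
for every irregular $z$. Otherwise a limit of counterexamples would have the equality pattern around every flat. It would then be congruent to $\Lambda\times\mathbb R^K$, and $z$ would eventually be regular.

*Step 3: regular points.* For $d=1$, Lemma 1 gives $\tau^2=O(es)$. Hence $\alpha\ge2+s/2-O(es)$.

For $d=2$, write $\Omega_i$ as $o_i$ times the rotation by a right angle, and put $|o|^2=\sum o_i^2$. Each of the twelve ordered pairs $v\sim w$ contributes $12|o|^2$ to (5), and $\nu=2$. So
$$|o|^2\le s/18+O(es).$$
By (2), sheet $v$ cuts from $\mathbb D$ at most the circular segment beyond a line at distance
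$$\tfrac12|p_v|-\tfrac43|o|^2-O(es).$$
The chord at distance 1 has length $2/\sqrt3$, and $\sum(|p_v|-2)\ge s$. Therefore
$$\alpha\ge\sqrt{12}+\frac{s-16|o|^2}{\sqrt3}-O(es)\ge\sqrt{12}+\frac s{9\sqrt3}-O(es).$$

For small $\varepsilon$ and $\kappa$, we thus have $\alpha-V_\Lambda\ge cs$ at regular points in both codimensions. The irregular points have measure $O(\#Z)$, so they contribute at most $o(1)\,\#Z$ to the negative part of $\alpha-V_\Lambda$. Together with Step 2, this gives $\int(\alpha-V_\Lambda)\ge cS$. ∎
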